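# Sharp linear inviscid damping for non-monotone shear flows on the β-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Zhang and Zhu proved linear inviscid damping, without a rate, for non-monotone shear flows on the β-plane with $\beta/u''<9/8$ at all critical points. For smooth flows we prove decay rates under the same spectral hypothesis, and we extend damping beyond $9/8$. The rates are governed by the exponents $\sqrt{9/4-2\beta/u''}$ at the critical points. Apart from three borderline exponents, we prove that they are optimal.

## 1. Results

### Setting

Let $I=[y_1,y_2]$, and let $u\in C^\infty(I)$ have only non-degenerate critical points. These may lie on the walls and may share critical values. Fix $\alpha>0$ and $\beta\in\mathbb R$. Put $q=u''-\beta$, and let $G=(\alpha^2-\partial_y^2)^{-1}$ with Dirichlet conditions. The linearized β-plane equation at wave number $\alpha$ is
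$$\partial_t\omega+i\alpha L\omega=0,\qquad L=u+qG,\qquad \omega(0)=f .$$
The stream function is $\psi=G\omega$ and the velocity is $v=(\psi',-i\alpha\psi)$. Thus $\psi$ measures the second velocity component. The spectrum of $L$ on $L^2$ consists of $u(I)$ and a set $\sigma_d$ of isolated eigenvalues, with Riesz projections $\mathcal P_\lambda$.

For a critical point $p$ put
$$\nu_p=\sqrt{\tfrac94-\tfrac{2\beta}{u''(p)}}\in[0,\infty)\cup i(0,\infty).$$
Call $p$ *supercritical* if $\beta/u''(p)>9/8$. Call it *flat* if $q(p)=0$, that is, $\nu_p=\frac12$. Let $\Pi(y)=\prod_{p\text{ flat}}(y-p)$. As in [WZZ], $f$ is *admissible* if $f/\Pi\in H^1$ and $f$ vanishes at the critical points on the walls.

For $c\in u(I)$, let $Z_c$ be the set of non-flat critical points with $u(p)=c$. An *embedded eigenfunction* is a nonzero $\varphi\in C(I)\cap H^1_{\rm loc}(I\setminus Z_c)$ that vanishes at the walls and satisfies
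$$-\varphi''+\alpha^2\varphi+\mathrm{p.v.}\frac{q\varphi}{u-c}+i\pi\sum_{u(y)=c,\ u'(y)\ne0}\frac{q\varphi}{|u'|}\,\delta_y=0\quad\text{on }(y_1,y_2)\setminus Z_c. \tag{1.1}$$
Near $p\in Z_c$ we require $\varphi\in H^1$ if $\nu_p\neq0$, and $\varphi=O(|y-p|^{1/2})$ if $\nu_p=0$. This is the definition of [WZZ], modified only at ratio exactly $9/8$. Our hypotheses are:

**(N)** There is no embedded eigenfunction.

**(S)** On each level set of $u$ containing a supercritical point, $u''/\beta<1$ at every point, and $u''/\beta<8/9$ at every critical point.

Condition (S) is vacuous for the flows of [WZZ]. It also holds if $u$ has only one critical point, or if $|\beta|>\frac98\max|u''|$.

### Previous results

Theorem 1.2 of [WZZ] assumes $u\in H^4$, condition (N), and $\beta/u''(p)<9/8$ at all critical points. For admissible $f$ with no discrete component it gives $\|v\|_{H^1_tL^2_y}\lesssim\|f/\Pi\|_{H^1}$. Hence $v(t)\to0$, with no rate. To my knowledge this is still the best result for non-monotone flows with $\beta\ne0$.

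With rotation, rates are known for monotone flows [WZZ] and for Couette flow on the plane [BFI]. Beyond $9/8$ there can be infinitely many discrete eigenvalues [LWZZ].

For $\beta=0$, the rates $t^{-1}$ for $v$ and $t^{-2}$ for $\psi$ were proved for symmetric flows in [WZZhao]. Non-symmetric flows are treated in [IIJ] and [BG], and optimal pointwise bounds on the torus are proved in [BCJ]. In all these works $\nu_p=3/2$.

### New results

Put $\theta_p=\operatorname{Re}\nu_p$, with two exceptions:

- if $\nu_p\in\{\frac12,1\}$, choose any $\theta_p\in(0,\nu_p)$;
- if $\nu_p\ge\frac32$, choose any $\theta_p\in(1,\frac32)$.

Let $\theta=\min_p\theta_p$, with $\theta=5/4$ if there is no critical point. Constants may depend on $u,\alpha,\beta$ and these choices.

**Theorem 1.** *Assume (N) and (S). There are finite sets $\Sigma_n$ increasing to $\sigma_d$ such that, for every admissible $f$ and every $t$, the limit*
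$$\psi_{\rm ac}(t)=\psi(t)-\lim_{n\to\infty}\sum_{\lambda\in\Sigma_n}Ge^{-i\alpha tL}\mathcal P_\lambda f$$
*exists in $H^1$. The set $\sigma_d$ is finite unless $u$ attains its minimum or maximum at a supercritical point. Let $v_{\rm ac}$ and $\omega_{\rm ac}$ be the velocity and vorticity of $\psi_{\rm ac}$.*

*(a) We have $\|v_{\rm ac}\|_{H^1_tL^2_y}\lesssim\|f/\Pi\|_{H^1}$.*

*(b) If $\|f\|_{C^2}\le1$, then*
$$\|\psi_{\rm ac}(t)\|_{L^2}\lesssim\langle t\rangle^{-1-\min(\theta,1)},\qquad 
\|v_{\rm ac}(t)\|_{L^2}\lesssim\begin{cases}\langle t\rangle^{-1},&\theta>0,\\ \langle t\rangle^{-1}\sqrt{\log(2+|t|)},&\theta=0.\end{cases}$$

*(c) If $\|f\|_{C^2}\le 1$, then $\|\omega_{\rm ac}(t)\|_{L^2}\lesssim1$, and near each critical point $p$,*
$$|\omega_{\rm ac}(t,y)|\lesssim\big(|y-p|+\langle t\rangle^{-1/2}\big)^{\frac12+\theta_p}.$$

**Theorem 2 (optimality).** *Assume (N) and (S). Limits are taken as $t\to+\infty$.*

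*(a) If $f\in C^2$ is admissible and $\psi_{\rm ac}\not\equiv0$, then $\limsup t\|v_{\rm ac}\|_{L^2}>0$ and $\limsup t^2\|\psi_{\rm ac}\|_{L^2}>0$.*

*(b) If no point is supercritical and $\nu=\min_p\nu_p\in(0,1)\setminus\{\frac12\}$, then $\limsup t^{1+\nu}\|\psi_{\rm ac}\|_{L^2}>0$ for some smooth admissible $f$.*

*(c) If some point is supercritical, then each of the inequalities*
$$\limsup t\|\psi_{\rm ac}\|_{L^2}>0,\qquad \limsup\frac{t}{\sqrt{\log t}}\|v_{\rm ac}\|_{L^2}>0$$
*holds for some smooth admissible $f$.*

So the Euler rate $t^{-2}$ is lost when $\beta/u''(p)$ crosses $5/8$, and the rate $t^{-1}$ is lost when it crosses $9/8$.

**Corollary 3.** *Conditions (N) and (S) hold for every $\alpha>0$ in the following cases.*

1. *$\beta>0$, $\max u''<8\beta/9$, and $u$ attains its minimum at a critical point. The same holds with $(u,\beta)$ replaced by $(-u,-\beta)$.*
2. *$u=y^2$ on $[-1,1]$ and $\beta>0$.*

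The first case includes the Sinus flow for all $|\beta|>9\pi^2/16$, a range excluded in [WZZ]. For $u=y^2$ the optimal rates are:

| range | velocity $v_{\rm ac}$ | stream function $\psi_{\rm ac}$ |
|---|---|---|
| $0<\beta<5/4$ | $t^{-1}$ | $t^{-2}$ |
| $5/4<\beta<9/4,\ \beta\ne2$ | $t^{-1}$ | $t^{-1-\sqrt{9/4-\beta}}$ |
| $\beta>9/4$ | $t^{-1}\sqrt{\log t}$ | $t^{-1}$ |

We assume more smoothness of $u$ than [WZZ]. As in their Theorem 1.2, we do not track the dependence on $\alpha$. We do not claim optimality of all the rates when $\min\nu_p\in\{0,\frac12,1\}$.

The rescaling and compactness arguments below adapt ideas of [WZZhao] and [WZZ]. The substitution (2.2) and the subtraction of a solution of $g''=\alpha^2g$ appear in [WZZ]. The inverse-square potential is treated non-perturbatively, as in [IIJ].

## 2. Preliminaries

### Fourier algebras

Put $\hat h(t)=\frac1{2\pi}\int h(c)e^{-ict}dc$ and $\|h\|_{\mathcal A_s}=\sup_t\langle t\rangle^s|\hat h(t)|$. On a finite union of compact intervals, $\mathcal A_s$ for $s>1$ denotes the space of restrictions, with the quotient norm. Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$.

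**(F1)** $\mathcal A_s$ is an algebra for $s>1$, and $\mathcal A_2\mathcal A_s\subset\mathcal A_s$ for $0\le s\le2$. Locally, $C^2\subset\mathcal A_2\subset C^{1/2}$. Locally, and uniformly for bounded real $e$,
$$(e-c)\log(e-c-i0)\in\mathcal A_2,\qquad \log(e-c-i0)\in\mathcal A_1,\qquad (e-c-i0)^{-1}\in\mathcal A_0 .$$
These facts follow from elementary convolution bounds and the formula $(e-c-i0)^{-1}=i\int_0^\infty e^{it(c-e)}dt$.

**(F2)** For $\phi\in C_c^\infty$ and $0<\lambda\le1$, we have $\|\phi(z)h(c_0+\lambda z)\|_{\mathcal A_2}\lesssim\|h\|_{\mathcal A_2}$. Indeed, $|\hat\phi|*\frac{\lambda}{\lambda^2+t^2}\lesssim\langle t\rangle^{-2}$.

**(F3) Wiener's lemma.** Let $s>1$. If $\|m\|_{\mathcal A_s}\lesssim1$ and $|m|\gtrsim1$ on a fixed finite union of compact intervals, then $\|1/m\|_{\mathcal A_s}\lesssim1$ there.

To prove this, fix $c_1$ in the set and put $k=\chi(\frac{c-c_1}\varepsilon)\big(1-\frac{m}{m(c_1)}\big)$. For a uniform small $\varepsilon$,
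$$\|\hat k\|_{L^1}\le C\int|\hat m(t)|\min(1,\varepsilon|t|)\,dt\le\tfrac12 .$$
In an $n$-fold convolution evaluated at $t$, some variable has size at least $|t|/n$. Hence $\|k^n\|_{\mathcal A_s}\le n^{s+1}2^{1-n}\|k\|_{\mathcal A_s}$. Sum the geometric series and use a partition of unity.

### Simple critical layers

For $c\notin\sigma(L)$, the function $\Phi(c)=G(L-c)^{-1}f$ is the Dirichlet solution of
$$(u-c)(\alpha^2\Phi-\Phi'')+q\Phi=f. \tag{2.1}$$
For $\operatorname{Im}c\ge0$ let $\Lambda=\log(u-c)$, with $\operatorname{Im}\Lambda\in[-\pi,0]$. Near a non-critical or flat point, $a=q/u'$ is smooth and $b=f/u'\in H^1$. There (2.1) is equivalent to the linear system
$$\Phi'=P+\Lambda(a\Phi-b),\qquad P'=\alpha^2\Phi-\Lambda(a'\Phi+a\Phi'-b'). \tag{2.2}$$
For every $m<\infty$, $\Lambda\in L^m_y$ depends continuously on $c$ up to the real axis. So the Cauchy problem for (2.2) is uniquely solvable. The pair $(\Phi,P)$ is jointly continuous, and $\Phi\in H^1$ depends continuously on $c$.

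For real $c$, a *layer* is a simple zero of $u-c$. Equation (2.1) is always understood as (2.2) near layers and flat points. For $f=0$ this is exactly (1.1), because $a\Lambda'$ is the distribution multiplying $\varphi$ there.

For a homogeneous solution, define the flux $j=\operatorname{Im}(\Phi'\bar\Phi)$. Then
$$j'=q\,|\Phi|^2\operatorname{Im}\frac1{u-c}\quad\text{if }\operatorname{Im}c>0. \tag{2.3}$$
For real $c$, the flux is locally constant except for jumps $\pi q|\Phi|^2/|u'|$ at layers.

**Lemma 4.** *Let $J$ be a compact interval and $y_0\in J$. Let $c$ range over a closed upper half-disc or half-annulus containing neither $u(y_0)$ nor a critical value of $u|_J$. The solution of (2.1) with Cauchy data $X$ at $y_0$ satisfies $\|\Phi\|_{H^1}\lesssim|X|+\|f\|_{H^1}$. For real $c$ we can write $\Phi'=A_1+A_2\Lambda$, with*
$$\sup_{y\in J}\big(\|\Phi(y,\cdot)\|_{\mathcal A_2}+\|A_1(y,\cdot)\|_{\mathcal A_2}+\|A_2(y,\cdot)\|_{\mathcal A_2}\big)\lesssim|X|+\|f\|_{C^2}.$$
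*These bounds are uniform over smooth compact families of coefficients $(u,q,\alpha)$. For smooth $f$, the Cauchy data at points away from the layers are smooth in real $c$ and in the parameters.*

*Proof.* The $H^1$ bound follows from (2.2). For the rest, a partition of unity in $c$ and concatenation in $y$ reduce us to a single layer $y_c$. Extend the coefficients and $f$ past a wall if necessary.

With $x=y-y_c$, the homogeneous equation is $x\varphi''=Q(x,c)\varphi$, where $Q$ is smooth. The Volterra equation
$$h(x)=1+\int_0^x\!\!\int_0^1\tau\,(Qh)(\tau\xi)\,d\tau\,d\xi$$
gives a smooth solution $xh$. Reduction of order then gives the classical basis
$$\varphi_1=(u-c)h_1,\qquad \varphi_2=h_2+k(c)\varphi_1\Lambda .$$
Here $h_1,h_2,k$ are smooth and $h_1h_2\ne0$ at the layer. Both functions solve (2.2), since the equation forces $k\varphi_1'=ah_2$ at $y_c$.

After normalizing the Wronskian, a particular solution and its derivative are $\varphi_1T_2-\varphi_2T_1$ and $\varphi_1'T_2-\varphi_2'T_1$, where
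$$T_1=\int_{y_0}^yh_1f,\qquad T_2=\big[h_2b\Lambda\big]_{y_0}^y+\int_{y_0}^y\big(kh_1f-(h_2b)'\big)\Lambda .$$
The function $T_1$ is smooth in $c$. In the last integral, write $\Lambda=\partial_y[(u-c)(\Lambda-1)]/u'$ and integrate by parts. By (F1), $T_2-h_2b\Lambda$ has $\mathcal A_2$ norm $O(\|f\|_{C^2})$. Since $\varphi_1\Lambda\in\mathcal A_2$, the bounds follow.

The last assertion follows by taking $u-c$ as the integration variable near the layer. ∎

We also use an identity that appears in [WZZ, §5]; see also [T].

**Lemma 5.** *Let $\beta>0$ and $c\in\mathbb R$. Let $\varphi$ be a homogeneous solution on a component of $\{u<c\}$. If $\varphi$ vanishes at both ends and $\varphi'$ is bounded, then $\varphi=0$.*

*Proof.* With $h=c-u$ we have $(h^2(\varphi/h)')'=(\alpha^2h+\beta)\varphi$. Multiply by $\bar\varphi/h$ and integrate. The boundary terms $(\varphi'-\varphi h'/h)\bar\varphi$ vanish, so
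$$\int h^2|(\varphi/h)'|^2+(\alpha^2+\beta/h)|\varphi|^2=0.\qquad∎$$

A homogeneous solution that vanishes at a layer is a multiple of $\varphi_1$, so its derivative is bounded there.

## 3. Solutions near a critical point

Translate so that $p=0$ and $u=\gamma y^2+O(y^3)$. Write $\nu=\nu_p$ and $\vartheta=\theta_p$. The letter $r$ denotes a dyadic number with $r\le r_0\ll1$. Put
$$c=r^2z,\qquad B=\{\tfrac14\le|z|\le2,\ \operatorname{Im}z\ge0\},\qquad \chi_r(c)=\chi(c/r^2),$$
$$\|h\|_r=\sup_B|h(r^2z)|+\|h(r^2\,\cdot)\|_{\mathcal A_2(B\cap\mathbb R)}.$$
The supremum is omitted for functions defined only for real $c$. By Cauchy's estimates, a bound for a function holomorphic in $|z|<4$ implies the same bound in $\|\cdot\|_r$.

If $\Psi$ solves (2.1) with source $F$, then $W(\sigma)=r^{-\mu}\Psi(r\sigma)$ solves
$$(u_r-z)(\alpha^2r^2W-W'')+q(r\sigma)W=r^{-\mu}F(r\sigma),\qquad u_r=r^{-2}u(r\sigma). \tag{3.1}$$
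On a fixed *core* $|\sigma|\le K$, Lemma 4 applies with base point $0$, uniformly for $z\in B$ and $0\le r\le r_0$.

At $r=0$ the homogeneous equation becomes the model
$$(\sigma^2-\zeta)W''=(\nu^2-\tfrac14)W,\qquad\zeta=z/\gamma. \tag{3.2}$$
On $\sigma>0$ it has the solution
$$R_\nu(\sigma)=\sigma^{\frac12-\nu}\,{}_2F_1\big(\tfrac\nu2-\tfrac14,\tfrac\nu2+\tfrac14;1+\nu;\zeta/\sigma^2\big)=\sigma^{\frac12-\nu}\big(1+O(\sigma^{-2})\big),$$
interpreted as a boundary value when $\zeta>0$. The connection formula [DLMF, 15.8.2] gives
$$R_\nu(0)=\frac{\sqrt\pi\,\Gamma(1+\nu)(-\zeta)^{\frac14-\frac\nu2}}{\Gamma(\frac\nu2+\frac14)\Gamma(\frac\nu2+\frac54)},\qquad 
R_\nu'(0)=\frac{-2\sqrt\pi\,\Gamma(1+\nu)(-\zeta)^{-\frac14-\frac\nu2}}{\Gamma(\frac\nu2-\frac14)\Gamma(\frac\nu2+\frac34)}. \tag{3.3}$$
The same formulas apply to $R_{-\nu}$ when $\nu$ is not an integer.

**Proposition 6.** *There are a small $\delta$ and a large $K$ with the following properties. Consider the solutions of (2.1) on $J=[-\delta,\delta]\cap I$, required to vanish at $0$ if $0$ is a wall. For $r\le r_0$ and $z\in B$, they are parametrized by $X\in\mathbb C^2$, or by $X\in\mathbb C$ at a wall. The parametrization is linear in $(X,f)$ and continuous in $z$.*

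*(i) For admissible $f\in C^2$, put $N=|X|+\|f\|_{C^2}$ and $d=|y|+r$. Then $\Phi=g+\Psi$, where $g$ is independent of $c$, $g''=\alpha^2g$ and $\|g\|_{C^1}\lesssim N$. With $F=f-qg$,*
$$|F(y)|+\|\Psi(y)\|_r\lesssim Nd^{\frac12+\vartheta}.$$
*For $|y|\ge Kr$ we have $\|\Psi'(y)\|_r\lesssim Nd^{\vartheta-\frac12}$. For $|y|\le Kr$ and real $c$,*
$$\Psi'=A_1+A_2\log\frac{u-c}{r^2},\qquad \|A_i(y)\|_r\lesssim Nd^{\vartheta-\frac12}.$$

*(ii) For general admissible $f$, the particular solution can be chosen so that*
$$\|\Phi\|_{H^1(J)}+|\Phi'(\pm\delta)|\lesssim|\log r|^3\big(|X|+\|f/\Pi\|_{H^1}\big).$$

*(iii) Suppose $\theta>0$, and let $s=1+\min(\theta,1)$. Then the parametrization in (i) is independent of $r$. For $y\ne0$, $\Phi(y,\cdot)$ extends to an element of $\mathcal A_s([-r_0^2,r_0^2])$ of norm at most $Nm(y)$, where $m\in L^2(J)$. The Cauchy data at $\pm\delta$ have $\mathcal A_s$ norm $O(N)$.*

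*Proof.* Write $[\Psi]=|\Psi|+|y\Psi'|$. Choose $\delta$ and $K$ so that $|u-c|\approx y^2$ for $Kr\le|y|\le2\delta$ and $|z|\le4$. We describe the side $y>0$; the other side is the same.

If $p$ is not flat, choose $g(0)$ and $g'(0)$ so that $F(0)=F'(0)=0$. At a wall this gives $g(0)=0$. Then $\Psi$ solves (2.1) with source $F=O(Ny^2)$. Put
$$x=\log y\in[x_0,x_1]=[\log Kr,\log\delta],\qquad \Psi=y^{1/2}w(x).$$
The equation becomes
$$w_{xx}=(\nu^2+E)w+S,\qquad |E|\le C(y+r^2/y^2),\qquad |S|\lesssim Ny^{3/2}. \tag{3.4}$$
The coefficients are holomorphic in $|z|<4$, and $C$ is independent of $\delta$ and $K$.

**Case 1: $p$ is supercritical.** Take $\mu=\frac12$ in (3.1) and $X=(W(0),W'(0))$. Lemma 4 proves (i) in the core. Outside the core, $\nu^2<0$ and $\int|E|\,dx\lesssim1$. By Gronwall's inequality, the propagator of (3.4) and its inverse are bounded. Since $\int|S|\,dx\lesssim N$, (i) follows. Moreover, at either end of $J$ other than $0$,
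$$|X|\approx|\Phi(\pm\delta)|+|\Phi'(\pm\delta)|\quad\text{if $f=0$ on $J$.} \tag{3.5}$$

**Case 2: $\nu\ge0$ and $\nu\ne\frac12$.** The parameters will be $X=(\Phi(\pm\delta))$. By the maximum principle, the Dirichlet Green function of $\nu^2-\partial_x^2$ on $[x_0,x_1]$ is at most
$$\ell(x')e^{-\nu|x-x'|},\qquad \ell(x')=\min(x'-x_0,\,x_1-x').$$
Fix $\delta$ and $K$ so that $\int\ell|E|\le C(\delta+K^{-2})\le\frac12$. A Neumann series then solves the Dirichlet problem for (3.4) in each norm $\sup e^{-\lambda x}|w|$ with $|\lambda|\le\nu$. Also $\int\ell\, e^{-\vartheta x}|S|\lesssim N$, since $\vartheta<\frac32$. Bounds for $w_x$ follow from the equation on unit intervals.

We obtain a solution $\Psi^r$ with $\Psi^r(Kr)=0$ and the prescribed value at $\delta$. We also obtain a homogeneous solution $H^r$ with $H^r(Kr)=1$ and $H^r(\delta)=0$. Both are holomorphic in $|z|<4$. They satisfy $[H^r]\lesssim(y/r)^{\frac12-\nu}$ and
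$$[\Psi^r]\lesssim N|y|^{\frac12+\vartheta}. \tag{3.6}$$

Outside the core, look for $\Psi=\Psi^r+r^{\frac12+\vartheta}\xi_\pm H^r$. In the core, use (3.1) with $\mu=\frac12+\vartheta$; its source is $O(N)$ in $C^2$. Matching Cauchy data at $\sigma=\pm K$ gives a square linear system for $(W(0),W'(0),\xi_+,\xi_-)$. At a wall, $W(0)=0$ and there is only one $\xi$. In $\|\cdot\|_r$, the matrix is $O(1)$ and the right side is $O(N)$.

The determinant is bounded below on $B$ for small $r$. Otherwise a subsequential limit gives a nonzero solution of (3.2) that is $O(|\sigma|^{\frac12-\nu})$ at infinity. On the two half-lines it equals $C_\pm R_\nu(|\sigma|)$. By (3.3), $R_\nu(0)R_\nu'(0)\ne0$. Matching at $0$ therefore gives $C_+=C_-$ and $C_+=-C_-$, a contradiction. At a wall, $W(0)=0$ gives the contradiction.

By (F3), all the unknowns are $O(N)$ in $\|\cdot\|_r$. This proves (i). For $|z|<1$ we also have $\Psi^{r/2}-\Psi^r=\Psi^{r/2}(Kr)H^r$. Thus, for $|y|\ge Kr$,
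$$\|\Psi-\Psi^r\|_r+\|y(\Psi-\Psi^r)'\|_r+\sup_{|z|<1}[\Psi^{r/2}-\Psi^r]\lesssim Nr^{2\vartheta}|y|^{\frac12-\vartheta}. \tag{3.7}$$

**Case 3: $p$ is flat.** Put $g=X_1\cosh\alpha y$, with $X_1=0$ at a wall. Then $F(0)=0$ and $b=F/u'\in C^1$. Let $\Psi$ solve (2.2) with $(\Psi,P)(0)=(0,X_2)$.

Use (3.1) with $\mu=1$. The Cauchy data are $W(0)=0$ and $W'(0)=X_2-b(0)\log(-c)$. Lemma 4 gives core bounds $O(N|\log r|)$, which suffice because $\vartheta<\frac12$.

The source in (3.1) is $F'(0)\sigma+O_{C^2}(Nr)$. At $r=0$ the equation is $-(\gamma\sigma^2-z)W''=F'(0)\sigma$. The smooth dependence in Lemma 4 therefore gives, in $\|\cdot\|_r$,
$$W'(\pm K)=X_2-b(0)\log\big(r^2(\gamma K^2-z)\big)+O(Nr|\log r|).$$
By the definition of $P$, it follows that $(\Psi,P)(\pm Kr)=(0,X_2)+O(Nr\log^2r)$.

Let $\Psi^r$ solve (2.2) outside the core with data exactly $(0,X_2)$ at $\pm Kr$. There $\Lambda$ extends holomorphically to $|z|<4$, with $|\Lambda|\lesssim|\log|y||$. So the propagator of (2.2) is bounded, and $[\Psi^r]\lesssim N|y\log|y||$. Integrating (2.2) from $\pm Kr/2$ to $\pm Kr$ changes $(\Psi,P)$ by $O(Nr\log^2r)$. Hence the left side of (3.7) is $O(Nr\log^2r)$. Since $\vartheta<\frac12$, this proves (3.6), (3.7) and (i).

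**Proof of (ii).** In Case 3 this follows directly from (2.2). In Cases 1 and 2, repeat the construction with $\vartheta=0$ and $g=f(0)\cosh(\alpha y)/q(0)$. Now $F=O(|y|^{1/2})$. So $S$ is bounded, and $r^{-1/2}F(r\sigma)$ is bounded in $H^1$ on the core. Since $x_1-x_0\lesssim|\log r|$, the exterior estimates lose at most a factor $\log^2r$. Integration in $y$ loses a further $|\log r|^{1/2}$.

**Proof of (iii).** Only Cases 2 and 3 occur. Given $y\ne0$, let $r_1\le r_0$ be the largest dyadic number with $Kr_1\le|y|$. For $c\neq0$ we have the telescoping identity
$$\begin{aligned}\chi_{r_0}\Psi={}&\sum_{r_1<r\le r_0}(\chi_r-\chi_{r/2})\Psi+\chi_{r_1}\Psi^{r_1}\\&+\sum_{r\le r_1}\Big((\chi_r-\chi_{r/2})(\Psi-\Psi^r)+\chi_{r/2}(\Psi^{r/2}-\Psi^r)\Big).\end{aligned}$$
By (i), (3.6) and (3.7), the term at scale $r$, as a function of $z$, has $\mathcal A_2$ norm
$$\lesssim Nr^{2\vartheta}d^{\frac12-\vartheta}\le Nr^{2\theta}d^{\frac12-\theta}.$$
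Consequently
$$|\widehat{\chi_{r_0}\Psi}(t)|\lesssim N\sum_r\frac{r^{2+2\theta}(|y|+r)^{\frac12-\theta}}{\langle r^2t\rangle^{2}}\lesssim N\begin{cases}\langle t\rangle^{-1-\theta}(1+|y|^{\frac12-\theta}),&\theta<1,\\ \langle t\rangle^{-2}|y|^{\theta-\frac32},&\theta>1.\end{cases}$$
Both weights are in $L^2(J)$. The same argument applies to $\Psi'(\pm\delta)$. ∎

## 4. Gluing

Fix $c_0\in u(I)$, and subtract a constant so that $c_0=0$. Cut $I$ into the intervals of Proposition 6, one around each critical point on this level, and the remaining *regular* intervals. On regular intervals, parametrize solutions as in Lemma 4. Matching Cauchy data at the cuts and imposing the remaining wall conditions gives a square system
$$MX=Y .$$
By Lemma 4, (F2) and Proposition 6, $\|M\|_r\lesssim1$ and $\|Y\|_r\lesssim\|f\|_{C^2}$.

If there is a supercritical point, we assume $\beta>0$ from now on. This is no loss, since $(u,\beta)\to(-u,-\beta)$ reverses time, and so does complex conjugation. Supercritical points are then local minima. Call the level *exceptional* if it is $\min u$ and contains a supercritical point.

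**Proposition 7.** *For small $r$, $|\det M|\gtrsim1$ on $B$. At an exceptional level, this holds instead on each compact subset of $B\setminus(-\infty,0)$.*

*Proof.* Otherwise there are $r_n\to0$, $z_n\to z$ and unit vectors $X_n\to X$ with $MX_n\to0$. Let $\Phi_n$ be the corresponding piecewise homogeneous solutions. Along a subsequence they converge to a solution $\varphi$ of (1.1) that vanishes at the walls. Proposition 6 gives $[\varphi]\lesssim|y-p|^{\frac12+\theta_p}$ near each $p\in Z_0$. On any interval without a supercritical point of the level, $\varphi=0$ implies that the corresponding components of $X$ vanish.

If the level has no supercritical point, then $\varphi$ is an embedded eigenfunction. This contradicts (N).

Now suppose the level has a supercritical point. By (S), $q<0$ near the level set. Each critical point on the level is either supercritical or a local maximum, and in the latter case $\theta_p>1$.

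Consider the flux $j_n$ of $\Phi_n$. By (2.3), it is non-increasing near the level set and has variation $o(1)$ elsewhere. Its jumps at the cuts are $o(1)$. It is also $o(1)$ at the walls. For a non-critical wall on the level, this follows from $j=\operatorname{Im}(P\bar\Phi)+a|\Phi|^2\operatorname{Im}\Lambda$. Hence $\sup|j_n|\to0$.

It follows that $\varphi$ vanishes at every layer. The flux is invariant under the rescaling with $\mu=\frac12$. So at each supercritical point, the core limit $W$ is a solution of (3.2) with zero flux.

*Suppose $z\notin(-\infty,0)$.* If $\operatorname{Im}z>0$, then (2.3) gives $W=0$. If $z>0$, then $W$ vanishes at its layers $\pm\sqrt\zeta$, or at $0$ and its one layer in the wall case. Between these points $(\nu^2-\frac14)/(\sigma^2-\zeta)>0$, so the maximum principle gives $W=0$. Thus $X$ and $\varphi$ vanish on all supercritical intervals. By (N), $\varphi=0$ everywhere. Hence $X=0$, a contradiction.

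*Suppose $z<0$.* Then the level is not exceptional, so $\{u<0\}$ is nonempty. By Lemma 5, $\varphi=0$ on this set, and hence on the intervals around local maxima. Vanishing propagates across regular intervals by uniqueness for (2.2). It propagates across supercritical intervals by (3.5). Again $X=0$, a contradiction. ∎

## 5. Proof of Theorem 1

### Spectral representation and part (a)

Cover $u(I)$ by finitely many discs $|c-c_0|<r_0^2$ as in Section 4. Choose them so that no disc contains a critical value other than its centre.

In a non-exceptional punctured disc, Proposition 7 shows that there are no discrete eigenvalues. Also, $\Phi$ extends continuously to the real axis from above and below. The limits $\Phi_\pm$ satisfy $\Phi_-[f]=\overline{\Phi_+[\bar f]}$. By Proposition 6(ii),
$$\|\Phi(c)\|_{H^1}\lesssim\big|\log|c-c_0|\big|^6\,\|f/\Pi\|_{H^1}. \tag{5.1}$$

At an exceptional level, the same holds outside any sector around the negative axis, close enough to the centre. We also need (5.1) on a sequence of full circles there. All parameters on this level are Cauchy data. So $\det M$ is holomorphic and uniformly bounded on the slit annulus $\{\frac14<|z|<2\}\setminus\mathbb R_+$. Along some sequence $r_n\to0$ it converges locally uniformly, and the limit is not identically zero by Proposition 7. Choose $\rho\in(\frac12,1)$ so that the limit is nonzero at $-\rho$. Then $|\det M|\gtrsim1$ on $|z|=\rho$, so (5.1) holds on the circles $|c-c_0|=\rho r_n^2$.

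Thus $\sigma_d$ can accumulate only at an exceptional level. Let $\Sigma_n$ be the set of eigenvalues outside the $n$-th circle, or all of $\sigma_d$ if there is no exceptional level.

Deform the Dunford contour for $e^{-i\alpha tL}$ onto the two sides of $u(I)$, with small circles around the centres. This picks up the residues at $\Sigma_n$. By (5.1), the contributions of the circles tend to zero. Therefore
$$\psi_{\rm ac}(t)=\frac1{2\pi i}\int e^{-i\alpha ct}D(c)\,dc,\qquad D=(\Phi_+-\Phi_-)\mathbf 1_{u(I)}. \tag{5.2}$$
Plancherel's theorem and (5.1) prove (a). From now on we write $t$ for $\alpha t$.

### Parts (b) and (c)

Insert into (5.2) a smooth partition of unity subordinate to the discs. Outside $u(I)$ we have $\Phi_+=\Phi_-$. So it suffices to estimate the Fourier transform of the cut-off $\Phi_+$ on each real diameter. At an exceptional level we use only the half $c>c_0$. Normalize $c_0=0$.

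By Proposition 7 and (F3), $X=M^{-1}Y$ is bounded in $\mathcal A_2$ on each rescaled dyadic piece that we use. By (F1), the bounds of Lemma 4 and Proposition 6(i) hold for $\Phi_+$ on these pieces, with $N\lesssim1$.

If $\|h\|_r\le1$ and $|e|\lesssim r^2$, then (F1) gives
$$\begin{aligned}
\big|\big((\chi_r-\chi_{r/2})h\big)^\wedge(t)\big|&\lesssim r^2\langle r^2t\rangle^{-2},\\
\Big|\Big((\chi_r-\chi_{r/2})h\log\frac{e-c-i0}{r^2}\Big)^\wedge(t)\Big|&\lesssim r^2\langle r^2t\rangle^{-1},\\
\Big|\Big(\frac{(\chi_r-\chi_{r/2})h}{e-c-i0}\Big)^\wedge(t)\Big|&\lesssim1 .
\end{aligned}$$
For given $y$, the last two bounds are needed only at the boundedly many scales with $r^2\approx|u(y)|$. At other scales, $\Lambda$ and $(u-c)^{-1}$ are smooth in $z$. Note also that $\sum_rr^2\langle r^2t\rangle^{-2}\lesssim\langle t\rangle^{-1}$.

For the vorticity we use
$$(\alpha^2-\partial_y^2)\Phi_+=\frac{f-q\Phi_+}{u-c-i0}.$$
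On each dyadic piece $\Phi_+$ is Hölder in both $y$ and $c$. We may therefore replace $i0$ by $i\varepsilon$, integrate in $c$, and let $\varepsilon\to0$.

Let $\tilde\psi$ and $\tilde\omega$ denote the contributions of the disc. On a regular interval, summing over $r$ gives
$$|\tilde\psi|\lesssim\langle t\rangle^{-1},\qquad \langle t\rangle|\tilde\psi'|+|\tilde\omega|\lesssim1+\big|\log|u(y)|\big| . \tag{5.3}$$
The right side of the second bound is in $L^2$.

On the interval around a critical point $p=0$, we get $|\tilde\psi|\lesssim\langle t\rangle^{-1}$ and, with $\vartheta=\theta_p$,
$$|\tilde\psi'|\lesssim\sum_r\frac{r^2(|y|+r)^{\vartheta-\frac12}}{\langle r^2t\rangle^2}+\frac{|y|^{\frac32+\vartheta}}{\langle y^2t\rangle}+\frac1{\langle t\rangle},$$
$$|\tilde\omega|\lesssim\sum_r\frac{r^2(|y|+r)^{\vartheta-\frac32}}{\langle r^2t\rangle^2}+|y|^{\frac12+\vartheta}.$$

The $L^2$ norm of $(|y|+r)^{\vartheta-\frac12}$ is $O(1)$ if $\vartheta>0$, and $O(|\log r|^{1/2})$ if $\vartheta=0$. Taking $L^2$ norms in the first estimate proves the velocity bounds in (b).

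In the second estimate, split the sum at $r=|y|+\langle t\rangle^{-1/2}$. This gives
$$|\tilde\omega|\lesssim\big(|y|+\langle t\rangle^{-1/2}\big)^{\frac12+\vartheta}.$$
Near $p$, the other discs contribute $O(\langle t\rangle^{-1})$, because $u-c$ stays away from zero on their cutoffs. Together with (5.3), this proves (c).

We have already proved the bound for $\psi_{\rm ac}$ when $\theta=0$. If $\theta>0$, then Lemma 4 and Proposition 6(iii) give $M,Y\in\mathcal A_s$ on the whole diameter. By Proposition 7 and (F3), $X\in\mathcal A_s$. Hence $\|\Phi_+(y,\cdot)\|_{\mathcal A_s}$ is bounded by a fixed $L^2$ function of $y$. This gives $\|\psi_{\rm ac}\|_{L^2}\lesssim\langle t\rangle^{-s}$. ∎

## 6. Proof of Theorem 2

### Two tools

**Comparison.** Let $p=0$ be a non-flat critical point with $\nu\ne0$ and $\vartheta=\operatorname{Re}\nu<1$. Let $\Phi_1,\Phi_2$ be homogeneous solutions on $Kr\le\pm y\le\delta$, with spectral parameters of modulus at most $2r^2$. Suppose $|\Phi_2|\lesssim|y|^{\frac12+\vartheta}$, and the Cauchy data at $\pm\delta$ differ by at most $\varepsilon$. Then
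$$|\Phi_1-\Phi_2|\lesssim\varepsilon|y|^{\frac12-\vartheta}+r^2|y|^{\vartheta-\frac32}. \tag{6.1}$$
Indeed, the backward propagator of (3.4) is $O(e^{\vartheta(x'-x)})$, and the two functions $E$ differ by $O(r^2e^{-2x'})$. Duhamel's formula gives (6.1).

**Time averages.** Take $\eta\in C_c^\infty(1,2)$ with $\int\eta(\tau)\,d\tau/\tau=1$. By (5.2),
$$I_T(y):=\int\psi_{\rm ac}'(t,y)e^{itu(y)}\eta(t/T)\,dt=\frac1{2\pi i}\int D'(y,c)\,Tk\big(T(c-u(y))\big)\,dc,$$
where $k=2\pi\hat\eta$ is a Schwartz function of mean zero. Put
$$\mu_\pm(y)=\frac{q(y)\Phi_\pm(y,u(y))-f(y)}{u'(y)}.$$
By (2.2), Lemma 4 and Proposition 6, for almost every $y$ the function
$$D'(y,c)-\mu_+\log(u-c-i0)+\mu_-\log(u-c+i0)$$
is $C^{1/4}$ near $c=u(y)$. The first logarithm contributes exactly $i\mu_+$ to $I_T$, and the second contributes zero. Since $k$ has mean zero, $I_T\to i\mu_+$ almost everywhere.

Near a supercritical point $p=0$ we can quantify this. Apply Proposition 6(i) with $r\approx|y|$. The $C^{1/4}$ seminorm is $O(|y|^{-1/2}(y^2)^{-1/4})$ on an interval of length $\approx y^2$ centred at $u(y)$. Summing the dyadic bounds also gives $\|D'(y,\cdot)\|_{L^1}\lesssim1$. For $|y|\ge T^{-1/4}$, the rapid decay of $k$ makes the contribution from outside that interval $O(T^{-1})$. Hence
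$$I_T(y)=i\mu_+(y)+O\big(T^{-1/8}|y|^{-1/2}\big)\qquad\text{for }T^{-1/4}\le|y|\ll1. \tag{6.2}$$

### Part (a)

Suppose $t\|v_{\rm ac}\|_{L^2}\to0$. Then $I_T\to0$ in $L^2$, so $\mu_+=0$ almost everywhere. For almost every $c$, therefore, $q\Phi_+-f$ vanishes at all layers. Then $\Phi_+$ also solves the problem defining $\Phi_-$. By uniqueness $D=0$, so $\psi_{\rm ac}\equiv0$.

The second assertion follows from $\|v_{\rm ac}\|_{L^2}^2\le\|\omega_{\rm ac}\|_{L^2}\|\psi_{\rm ac}\|_{L^2}$ and Theorem 1(c).

### Part (b)

Normalize a point with $\nu_p=\nu$ as in Section 3. After a reflection, assume $(0,2\delta]\subset(y_1,y_2)$. Volterra iteration in (3.4) gives a homogeneous solution at $c=0$ of the form $y^{\frac12+\nu}(1+O(y))$. Cut it off smoothly inside $(\delta,2\delta)$ and extend it by zero to a function $\varphi_*\in H_0^1(I)$. Put
$$f=u(\alpha^2\varphi_*-\varphi_*'')+q\varphi_*\in C_c^\infty(\delta,2\delta).$$

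Suppose $\|\psi_{\rm ac}\|_{L^2}=o(t^{-1-\nu})$. For $\operatorname{Im}c>0$, the function $\Phi(c)$ equals $i\int_0^\infty e^{ict}\psi_{\rm ac}\,dt$ plus a rational function that is regular at $0$. Since $\nu<1$, $\Phi(ir^2)$ converges in $L^2$ with error $o(r^{2\nu})$.

As in the proof of Proposition 7, the difference between the limit and $\varphi_*$ is zero or an embedded eigenfunction. By (N), the limit is $\varphi_*$. The equation is regular near $\pm\delta$, so the Cauchy data there also converge with error $o(r^{2\nu})$.

By Proposition 6, a subsequence of $r^{-\frac12-\nu}\Phi(r\sigma,ir^2)$ converges to a solution $W$ of (3.2). By (6.1),
$$W=\sigma_+^{\frac12+\nu}+O(|\sigma|^{\nu-\frac32})\quad\text{as }|\sigma|\to\infty.$$
Since $\nu-\frac32<\frac12-\nu$, this forces $W=R_{-\nu}$ for $\sigma>0$ and $W=0$ for $\sigma<0$. Thus $R_{-\nu}(0)=0$. The same conclusion holds at a wall, where $W(0)=0$. This contradicts (3.3), because $\nu\in(0,1)\setminus\{\frac12\}$.

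### Part (c)

Normalize a supercritical point in the same way. On $[\delta,2\delta]$, take a homogeneous solution $\varphi$ at $c=0$ with flux $-1$. Let $\phi$ be a smooth step, equal to $0$ near $\delta$ and to $1$ near $2\delta$. Put
$$f=u(\alpha^2-\partial_y^2)(\phi\varphi)+q\phi\varphi\in C_c^\infty(\delta,2\delta).$$
We claim that
$$\sum_{y\in J,\ u(y)=c}|\Phi_+(y,c)|^2\gtrsim c^{1/2}\quad\text{for small }c>0. \tag{6.3}$$

If not, then along some sequence the core limit vanishes at its layers. It is then zero by the maximum principle. By (3.5), the Cauchy data at $\delta$ tend to zero. So $\Phi_+\to\phi\varphi$ in $C^1[\delta,2\delta]$, and the flux at $2\delta$ tends to $-1$. But by (S), the flux is non-increasing on $[2\delta,y_2]$, and it vanishes at $y_2$. This contradiction proves (6.3).

**The velocity.** By (6.2), (6.3) and the substitution $c=u(y)$, for a small fixed $c_1>0$ and all large $T$,
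$$\|I_T\|_{L^2}^2\gtrsim\int_{CT^{-1/2}}^{c_1}\frac{dc}{c}\gtrsim\log T .$$
Since $\|I_T\|_{L^2}\lesssim T\sup_{T\le t\le2T}\|v_{\rm ac}(t)\|_{L^2}$, the lower bound for the velocity follows.

**The stream function.** Suppose $t\|\psi_{\rm ac}\|_{L^2}\to0$ for both $f$ and $\bar f$. Then for $f$ this holds as $t\to\pm\infty$. By Fourier inversion,
$$\int D(\cdot,r^2z)h(z)\,dz\to0\quad\text{in }L^2(I)$$
for every test function $h$ of mean zero.

By Proposition 6 and the Arzelà–Ascoli theorem, a subsequence of $D(\cdot,r^2z)$ converges in $C^1(\delta/2\le|y|\le\delta)$, uniformly for $z\in B\cap\mathbb R$. By the last display, its limit does not depend on $z$.

Take $z=1$ and two negative values $z_1,z_2\in B$ with $(z_1/z_2)^\nu\ne1$. Along a further subsequence, $r^{-1/2}D(r\sigma,r^2z)$ converges to a function $W_z$ for each of these values. By (6.1), any two of the $W_z$ differ by $O(|\sigma|^{-3/2})$. So, for large $\pm\sigma$,
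$$W_z=C_\pm R_\nu(|\sigma|)+C'_\pm R_{-\nu}(|\sigma|),$$
with coefficients independent of $z$.

For $z_1$ and $z_2$ there is no layer in the core, so $W_z$ is $C^1$ at $0$, or vanishes there in the wall case. By (3.3), the ratios $R_{-\nu}(0)/R_\nu(0)$ and $R'_{-\nu}(0)/R'_\nu(0)$ are nonzero constants times $(-\zeta)^\nu$. The conditions at $0$ for $z_1$ and $z_2$ therefore force all the coefficients to vanish.

For $z=1$, it follows that $W_z$ vanishes outside the layers. It vanishes between them by continuity and the maximum principle. So the core limits of $\Phi_+$ and $\Phi_-$ coincide. A function that solves (3.2) with both branches of $\Lambda$ must vanish at the layers. This contradicts (6.3). ∎

## 7. Proof of Corollary 3

Condition (S) is immediate in both cases. Suppose $\varphi$ is an embedded eigenfunction at $c$.

**Case 1.** Here $q<0$ everywhere. Near a supercritical point, a nonzero solution has $|w|+|w_x|\approx1$ in (3.4). By Hardy's inequality it is not in $H^1$. So $\varphi$ vanishes near the supercritical points of $Z_c$. At a local maximum $p\in Z_c$ we have $\nu_p>\frac32$, and (3.4) shows that an $H^1$ solution satisfies $[\varphi]=O(|y-p|^{\frac12+\nu_p})$.

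On each component of $I\setminus Z_c$, the flux is monotone and tends to zero at both ends. So $\varphi$ vanishes at all layers, and Lemma 5 gives $\varphi=0$ on $\{u<c\}$. Since $\min u$ is attained at a critical point, every component either meets $\{u<c\}$ or ends at a supercritical point. Uniqueness for (2.2) gives $\varphi=0$.

**Case 2.** By Case 1 we may assume $\beta\le9/4$. If $\beta=2$, then $q=0$ and the claim is trivial. Otherwise $q$ is a nonzero constant, and the preceding flux argument excludes $0<c\le1$. For $c=0$, on each half of the interval $\varphi$ is a multiple of $|y|^{1/2}I_\nu(\alpha|y|)$, where $I_\nu$ is the modified Bessel function. This does not vanish at $|y|=1$, so $\varphi=0$. ∎
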